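\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rb}{\bar\rho}
\newcommand{\head}[1]{\vspace*{5pt}\noindent\textsc{#1}}
\newcommand{\step}[1]{\vspace*{3pt}\noindent\emph{#1}}

\begin{document}
\title{Fundamental Limits of Ordered Transmissions: Thirteen Percent of the Sensors Suffice for Optimal Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fusion center must choose between two simple hypotheses using $n$ sensors with independent, identically distributed observations. It may schedule, censor and halt the sensors in any adaptive way, but only $k$ transmissions are allowed on average. We determine the best error exponent over all such protocols. It is the minimum of the Chernoff information and of two censored divergences at rate $k/n$.

We then prove a universal law. For every pair of distributions with finite divergences, any fraction of transmissions above $(1-\log^2 2)/4=0.1298\ldots$ gives an error probability asymptotically equal to that of the centralized Bayes test. No smaller constant has this property. At the other extreme, half a transmission on average is the threshold for consistency in Gaussian noise. Any fixed larger budget gives the optimal error $\exp\{-\Theta(e^{\mathrm{SNR}\sqrt{2\log n}})\}$.
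\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} lifetime of a wireless sensor network depends largely on how often its nodes use their transmitters. A basic question in distributed detection is therefore how many transmissions are needed to reach a prescribed error probability.

Two ideas have shaped the work on this question. With \emph{censoring}, a sensor stays silent when its observation carries little information. With \emph{ordering}, the informative sensors speak first, and the others are halted once the decision is clear. In both cases the fusion center (FC) learns from silence, which costs no transmission. Many protocols of this kind have been proposed. Here we find the limit that none of them can pass, and a protocol that reaches it.

\subsection{Related work \& motivations}

Censoring is due to Rago, Willett and Bar-Shalom~\cite{rago}, who showed that the best no-send region is an interval of likelihood ratios. Tay, Tsitsiklis and Win~\cite{tay} found error exponents for censoring networks in which sensors do not react to earlier messages. Censoring driven by feedback was studied for change detection in~\cite{ren}.

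Blum and Sadler~\cite{blum} introduced ordering. Their protocol reproduces the centralized decision, and saves at least half of the transmissions in the limit of well-separated hypotheses. Variants limit the number of reports~\cite{hesham} or use binary messages~\cite{sriranga}. Adhikary and Mehta~\cite{adhikary} reorder the sensors through feedback, and their average number of transmissions tends to two as the signal-to-noise ratio (SNR) grows. Braca, Marano and Matta~\cite{braca} stop at the very first transmission and prove consistency as $n\to\infty$. For Gaussian data they bound the miss probability by roughly $e^{-\mathrm{SNR}\sqrt{2\log n}}$.

These results on ordering concern particular protocols. They do not give the smallest error attainable with a given budget, nor a saving that is guaranteed for every observation model. To our knowledge, both questions have remained open.

\subsection{Main results \& organization}

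Theorem~1 gives the optimal error exponent as a function of the average number of transmissions. It identifies the critical fraction $\rho^*$ of transmitting sensors above which the centralized error is attained. Theorem~2, the main result, shows that the supremum of $\rho^*$ over all observation models is exactly $(1-\log^22)/4$. Thus $87\%$ of the transmissions can always be saved, however weak the signal. Theorem~3 treats bounded budgets.

Two ingredients of Theorem~1 are borrowed. Guessing a hypothesis and then verifying it goes back to Chernoff~\cite{chernoff59} and to Yamamoto and Itoh~\cite{yamamoto}; see also the two-phase tests of~\cite{lalitha}. The converse uses the rectangle property of communication protocols~\cite{kn}. Theorem~2 rests on a new sharp inequality between censored divergence and Chernoff information.

Sect.~\ref{sec:state} describes the model and the detector, Sect.~\ref{sec:theory} states the theorems, Sect.~\ref{sec:appl} applies them to Gaussian data, and Sect.~\ref{sec:sum} concludes. The proofs of the theorems are in the appendices.

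\section{Problem statement}\label{sec:state}

\subsection{Preliminaries}

Sensor $i$ observes $X_i$, $i=1,\dots,n$. Under $\cH_j$, $j=0,1$, the observations are iid with law $P_j$, and the hypotheses are equally likely. Logarithms are natural. Throughout, $P_0\ne P_1$, and the Kullback--Leibler divergences
\[
I_j=\E_jL_j,\qquad L_j=\log\frac{dP_j}{dP_{1-j}},
\]
are both finite.

\head{Definition 1} \emph{(Transmission policy) In each time slot the FC selects a sensor $i$ and a measurable set $B$. The choice may depend on the past and on a random seed independent of the data. The sensor transmits $X_i$ if $X_i\in B$, and is silent otherwise. After an almost surely finite number of slots, the FC decides. If $T$ is the total number of transmissions, the protocol has budget $k$ when $\E_0T\le k$ and $\E_1T\le k$.}\hfill$\diamond$

\vspace*{3pt}
Only sensor transmissions are charged. Feedback, listening and delay are free. A query whose set is the whole space is called a \emph{poll}. Timer-based ordering is obtained, to any time resolution, by querying the sensors with a growing family of sets.

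Let $P^*(n,k)$ be the infimum of the error probability $P_e$ over protocols with budget $k\le n$. Let $P_c(n)$ be the error of the centralized Bayes test, so that $P^*(n,k)\ge P_c(n)$.

The log-likelihood ratio of the answer to a first query $B$ is
\[
L_j^B(x)=\begin{cases}L_j(x),&x\in B,\\ \log\big(P_j(B^c)/P_{1-j}(B^c)\big),&x\notin B.\end{cases}
\]

\subsection{Detector design}\label{sec:design}

Fix a threshold $a>0$ and two random sets $B^{(0)},B^{(1)}$. The \emph{verification of $\cH_j$} has two phases.
\begin{itemize}
\item \emph{Sweep.} Query each sensor $i$ with an independent copy $B_i$ of $B^{(j)}$. Decide $\cH_j$ if $\sum_iL_j^{B_i}(X_i)\ge a$.
\item \emph{Recovery.} Otherwise poll sensors $1,2,\dots$, and decide $\cH_j$ as soon as the running sum of the $L_j(X_i)$ reaches $a$. If it never does, output the centralized decision.
\end{itemize}

The two verifications are interleaved in epochs $m=1,2,\dots$. In epoch $m$, the FC polls sensor $m$ and finds the more likely hypothesis given $X_1,\dots,X_m$. It then resumes the verification of that hypothesis, until the verification either decides or causes $m$ further transmissions. If epoch $n$ is reached, the FC outputs the centralized decision after the poll.

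\section{Asymptotic analysis}\label{sec:theory}

\subsection{Relevant background}

Chernoff's theorem~\cite{chernoff52} states that
\[
P_c(n)=e^{-nC+o(n)},\qquad C=\max_{0<s<1}\big(-\log\E_0e^{sL_1}\big).
\]
By Jensen's inequality, $C<\min\{I_0,I_1\}$.

\head{Definition 2} \emph{(Censored divergence) Let $d_j(B)=\E_jL_j^B$. For $\rho\in[0,1]$ let
\[
D_j(\rho)=\sup\{\E\,d_j(B):\ \E\,P_j(B)\le\rho\},
\]
where $B$ ranges over random sets with finitely many values. Put}
\[
D(\rho)=\min\{D_0(\rho),D_1(\rho)\},\qquad \rho^*=\inf\{\rho:D(\rho)\ge C\}.\tag*{$\diamond$}
\]

Such divergences are standard design criteria in censoring~\cite{rago,tay}. Each $D_j$ is concave and nondecreasing, with $D_j(0)=0$ and $D_j(1)=I_j$. Hence $D_j(\rho)\ge\rho I_j$, and $D(\rho)>C$ whenever $\rho>\rho^*$.

For a budget $k=k_n$, write $a_n=nD(k/n)$. We use the condition
\begin{equation}\label{eq:A}
a_n\to\infty,\qquad n\,\E_j(L_j-\sqrt{a_n})^+=o(a_n),\quad j=0,1,
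\end{equation}
which says that the evidence is not carried by a few enormous samples. It holds for \emph{every} model when $k/n$ is bounded away from zero. It also holds if the $L_j$ are bounded and $k\to\infty$, or if both $\E_je^{\epsilon L_j}$ are finite for some $\epsilon>0$ and $k/\log^2n\to\infty$.

\subsection{Detection asymptotic properties}

\head{Theorem 1} \emph{(Optimal trade-off)}

\emph{i) Every protocol with budget $k$ and $P_e<1/2$ satisfies
\[
(1-2P_e)\log\frac1{2P_e}\le a_n+\log2.
\]}

\emph{ii) Let $k\to\infty$ and assume \eqref{eq:A}. For every $\epsilon>0$ and all large $n$, the detector of Sect.~\ref{sec:design} can be tuned to have budget $k$ and $P_e\le P_c(n)+2e^{-(1-\epsilon)a_n}$. Consequently,}
\[
-\log P^*(n,k)=(1+o(1))\,n\min\{C,\ D_0(k/n),\ D_1(k/n)\}.\tag*{$\diamond$}
\]

\noindent\emph{Proof:} See Appendix~\ref{app:1}.

\head{Corollary} \emph{(Critical fraction) If $\rho>\rho^*$, then $P^*(n,\rho n)/P_c(n)\to1$. If $0<\rho<\rho^*$, this ratio grows exponentially in $n$.}\hfill$\diamond$

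\vspace*{2pt}\noindent\emph{Proof:} Condition \eqref{eq:A} holds. Apply Theorem~1, with $D(\rho)>C$ in the first case and $D(\rho)<C$ in the second.\hfill$\bullet$

\vspace*{3pt}
The critical fraction depends on the model. The next theorem shows that it is never large.

\head{Theorem 2} \emph{(Universal fraction) Let
\[
\rb=\frac{1-\log^22}{4}=0.129886\ldots
\]
For every pair $(P_0,P_1)$ we have $D(\rb)\ge C$. Hence $P^*(n,\rho n)/P_c(n)\to1$ for every $\rho>\rb$. The constant is sharp: $\sup_{P_0,P_1}\rho^*=\rb$.}\hfill$\diamond$

\vspace*{2pt}\noindent\emph{Proof:} See Appendix~\ref{app:2}.

\head{Theorem 3} \emph{(Bounded budget) Let $k$ be fixed. If $k<1/2$, then $P^*(n,k)\ge1/2-k$ for all $n$. If $k>1/2$ and \eqref{eq:A} holds, then $-\log P^*(n,k)=\Theta(a_n)$.}\hfill$\diamond$

\vspace*{2pt}\noindent\emph{Proof:} See Appendix~\ref{app:3}.

\vspace*{5pt}\noindent\emph{Remark.} The converse allows a transmission to carry the whole sample, but a bare pulse is enough to attain these limits. Split each queried set into finitely many cells on which $L_1$ varies by at most $n^{-2}$, plus a remainder of probability at most $e^{-n^2}$ under both hypotheses. Query the pieces in turn, so that the slot of the pulse identifies the piece. Outside an event of probability $ne^{-n^2}$, every sum used by the detector is then known to within $1/n$. This multiplies the error bounds by $1+o(1)$.

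\section{Applications}\label{sec:appl}

Let $P_0$ and $P_1$ be Gaussian with unit variance and means $0$ and $\delta$, so that $\delta$ is the SNR. Then $I_j=\delta^2/2$, $C=\delta^2/8$ and $D_0=D_1$. Let $Q$ be the standard normal tail function.

\subsection{One transmission on average}

The largest value of $P_1(B)$ subject to $P_0(B)=\rho$ is $R(\rho)=Q(Q^{-1}(\rho)-\delta)$, a concave function of $\rho$. We claim that $D(\rho)=\Theta(R(\rho))$ as $\rho\to0$.

For the lower bound take $B=\{x>Q^{-1}(\rho)\}$. Data processing gives $d_0(B)\ge R-\rho-\rho\log(R/\rho)$, which is asymptotic to $R$ because $R/\rho\to\infty$. For the upper bound, any $B$ with $P_0(B)=p\le1/2$ satisfies
\[
d_0(B)\le\E_0[e^{L_0};B]-\log(1-P_1(B))\le\Big(e^{\delta^2}+\frac1{Q(\delta)}\Big)R(p).
\]
For $p>1/2$ we have $d_0(B)\le\delta^2R(p)$. Concavity of $R$ extends these bounds to random sets, which proves the claim.

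For fixed $k$ we have $Q^{-1}(k/n)=\sqrt{2\log n}+o(1)$. Hence $a_n=\Theta(e^{\delta\sqrt{2\log n}})$, and \eqref{eq:A} holds. By Theorem~3, for every fixed $k>1/2$,
\[
P^*(n,k)=\exp\Big\{-\Theta\big(e^{\delta\sqrt{2\log n}}\big)\Big\}.
\]
Compared with the bound $e^{-\delta\sqrt{2\log n}}$ of~\cite{braca}, this gains a full exponential at no greater average cost. The price is feedback and an occasional run with more than one transmission. The gain comes from silence: the FC listens for samples that would contradict its guess, and decides when it hears none.

\subsection{Weak signals}

Let $f(x)=x-1-\log x$. Inequality \eqref{eq:var} below, with its equality case, gives
\[
\sup_B\{d_0(B)-\lambda P_0(B)\}=\frac{\delta^2}2-\inf_v\E_0\min\{\lambda,f(e^{\delta(X-v)})\}.
\]
Put $\lambda=\tau^2\delta^2/2$, divide by $\delta^2/2$, and let $\delta\to0$. The integrand converges uniformly to $\min\{\tau^2,(X-v)^2\}$, whose mean is smallest at $v=0$. By concave duality,
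\[
2D(\rho)/\delta^2\to\E_0[X^2;|X|>\tau],\qquad\text{where }2Q(\tau)=\rho.
\]
The limit equals $1/4$ at $\tau\approx2.03$. So $\rho^*$ tends to about $0.043$.

Requiring an error exactly equal to $P_c(n)$, as in~\cite{blum,adhikary}, is far more expensive.

\head{Proposition} \emph{(Cost of exact agreement) In the Gaussian model, any sequence of protocols with $P_e=P_c(n)$ has $\liminf\E_0T/n\ge1-(\delta/\sqrt{2\pi})^{1/2}$.}\hfill$\diamond$

\vspace*{2pt}\noindent\emph{Proof:} Almost surely, such a protocol decides $\cH_0$ exactly when $\sum_iX_i\le n\delta/2$. Modify it to poll all sensors before deciding $\cH_1$. This adds $o(n)$ to $\E_0T$.

Use the sets $B_i$ of Appendix~\ref{app:1}. Let $U_i=X_i$ if sensor $i$ transmits, and let $U_i$ be the essential supremum of $B_i^c$ otherwise. The silent observations are independent given the record, so $\sum_iU_i\le\max\{n\delta/2,\sum_iX_i\}$ almost surely. Thus $\sum_i\E_0(U_i-X_i)\le n\delta/2+o(n)$.

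On the other hand, $X_i$ is independent of $B_i$ and has density at most $1/\sqrt{2\pi}$. Therefore $\E_0(U_i-X_i)\ge\frac12\sqrt{2\pi}\,\E_0[P_0(B_i^c)^2]$. Jensen's inequality now bounds the mean fraction of silent sensors by $(\delta/\sqrt{2\pi})^{1/2}+o(1)$.\hfill$\bullet$

\vspace*{3pt}
For weak signals, then, exact agreement needs nearly all the sensors, while an error ratio tending to one needs about $4.3\%$ of them.

\section{Summary}\label{sec:sum}

Under an average transmission budget, the best error exponent is the smallest of the Chernoff information and the two censored divergences. Centralized performance never requires more than $13\%$ of a large network to transmit, and the exact worst-case fraction is $(1-\log^22)/4$. These results concern simple hypotheses and iid observations. Dependent data, and the optimal exponent under a hard limit on $T$, are not settled here.

\appendices

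\section{Proof of Theorem 1}\label{app:1}

\step{Converse.} Call \emph{record} the seed together with the queries and answers so far. For a sensor that has not transmitted, let $A_i$ be the complement of the union of the sets addressed to it. Induction over the slots shows two facts.
\begin{itemize}
\item Given the record, the observations of the silent sensors are independent, with laws $P_j(\cdot|A_i)$.
\item The log-likelihood ratio of the record is the sum of $L_j(X_i)$ over the sensors that have transmitted and of $\log(P_j(A_i)/P_{1-j}(A_i))$ over the others.
\end{itemize}

Let $B_i$ be the union of the sets addressed to sensor $i$ in the run where $i$ is forced to stay silent. It depends only on the seed and the other observations, so it is independent of $X_i$. In the true run, sensor $i$ transmits if and only if $X_i\in B_i$, and otherwise it ends with $A_i=B_i^c$.

The final record thus has log-likelihood ratio $\sum_iL_j^{B_i}(X_i)$. By concavity, its divergence satisfies
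\[
\sum_i\E_jd_j(B_i)\le nD_j\Big(\frac1n\sum_i\E_jP_j(B_i)\Big)\le nD_j(k/n).
\]
Both conditional error probabilities are at most $2P_e$. By data processing, the left side is at least $(1-2P_e)\log(1/(2P_e))-\log2$. This proves \emph{i)}.

\head{Lemma 1} \emph{(Sweep) Assume \eqref{eq:A}, and fix $\theta\in(0,1]$ and $\eta\in(0,1/3)$. There is a random set $B^{(j)}$ with $\E P_j(B^{(j)})\le\theta k/n$ such that a sweep of $n'$ sensors, $n/3\le n'\le n$, satisfies}
\[
P_j\Big(\sum_{i\le n'}L_j^{B_i}(X_i)<(1-3\eta)\,\theta a_n\frac{n'}n\Big)\le e^{-\Omega(\sqrt{a_n})}.\tag*{$\diamond$}
\]

\noindent\emph{Proof:} By concavity, we can choose $B^{(j)}$ so that a summand $Z$ has mean $\mu\ge(1-\eta)\theta a_n/n$. Put $Z'=\min\{Z,\sqrt{a_n}\}$. The function $x(\log x-\sqrt{a_n})^+$ is convex, so data processing and \eqref{eq:A} give
\[
\E_j(Z-Z')\le\E_j(L_j-\sqrt{a_n})^+=o(a_n/n).
\]
Let $\varphi(z)=e^{-z}-1+z$. Since $\E_je^{-Z}=1$, we have $\E_j\varphi(Z)=\mu$. For $0<t\le1$,
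\[
\varphi(tZ')\le t^2(1+\sqrt{a_n})\,\varphi(Z).
\]
For $Z\le0$ this follows from the power series. For $Z>0$ it follows from $z^2/(2+z)\le\varphi(z)\le z^2/2$ and the monotonicity of $\varphi$ on $z>0$. With $t=\eta/(1+\sqrt{a_n})$ we obtain
\[
\log\E_je^{-tZ'}\le-t\big[(1-\eta)\mu-o(a_n/n)\big].
\]
Markov's inequality finishes the proof.\hfill$\bullet$

\step{Achievability.} Take the sets of Lemma~1 with $\theta=1-\eta$ and $\eta$ small, and take $a=(1-4\eta)a_n$. Under $\cH_{1-j}$, the likelihood ratio used in each phase of the verification of $\cH_j$ is a nonnegative martingale of mean one. It reaches $e^a$ with probability at most $e^{-a}$. Hence $P_e\le P_c(n)+2e^{-a}$.

To bound the cost, let $\cH_j$ be true and put $b=-\log\E_je^{-L_j/2}>0$. Let $W$ be the number of transmissions in the verification of $\cH_j$ when it is run to its end. The recovery phase, run by itself, lasts more than $m$ polls with probability at most $e^{a/2-mb}$. Its length therefore has second moment $O(a_n^2)$. By Lemma~1 and the Cauchy--Schwarz inequality,
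\[
\E_jW\le\theta k+O(a_n)e^{-\Omega(\sqrt{a_n})}=\theta k+o(1).
\]

Let $M$ be the last $m$ for which the guess based on $X_1,\dots,X_m$ is wrong, with $M=0$ if there is none. Then $P_j(M=m)\le e^{-mb}$, so $\E_jM^2=O(1)$. The wrong verification causes at most $M(M+1)/2$ transmissions. Each completed epoch $m>M$ uses $m$ of the $W$ transmissions, so there are at most $M+1+\sqrt{2W}$ epochs. Therefore
\begin{equation}\label{eq:cost}
\E_jT\le\theta k+O(\sqrt k+1),
\end{equation}
which is at most $k$ for large $n$. Taking $\eta\le\epsilon/4$ proves the error bound in \emph{ii)}. The formula for $-\log P^*$ follows from this bound, part \emph{i)}, and $P^*\ge P_c$.\hfill$\bullet$

\section{Proof of Theorem 2}\label{app:2}

By symmetry it suffices to show $D_0(\rb)\ge C$. We turn a supporting line of $D_0$ into a family of linear constraints on the law of the likelihood ratio. Positive mixtures of these constraints then bound its fractional moments from below.

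Expectations are under $P_0$. We write $\Lambda=e^{L_1}$ and $f(x)=x-1-\log x$.

\subsection{Linear constraints}

Let $c+\lambda\rho$ be a supporting line of $D_0$ at $\rb$. Then $c,\lambda\ge0$, and $d_0(B)\le c+\lambda P_0(B)$ for every $B$. If $\lambda=0$, then $D_0(\rb)=I_0>C$, so assume $\lambda>0$.

For $g>0$, apply $\log x\le gx-1-\log g$ at $x=\E[\Lambda|B^c]$. Since $\E f(g\Lambda)=f(g)+I_0$, this gives
\begin{equation}\label{eq:var}
d_0(B)\ge I_0-\E[f(g\Lambda);B^c]=\E[f(g\Lambda);B]-f(g),
\end{equation}
with equality at $g=1/\E[\Lambda|B^c]$. Put $Y=e^c\Lambda$, so that $\E Y=e^c$. Replacing $g$ by $ge^c$ in \eqref{eq:var}, we get, for all $B$ and $g$,
\begin{equation}\label{eq:H}
\E[f(gY)-\lambda;B]\le ge^c-1-\log g=f(g)+g(e^c-1).
\end{equation}

Fix $s\in(0,1)$, and set $w=s(1-s)$ and $t=s-\rb$. We must show $-\log\E\Lambda^s\le c+\lambda\rb$, that is,
\begin{equation}\label{eq:goal}
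\E Y^s\ge e^{-\rb\lambda-(1-s)c}.
\end{equation}
Let $r_-<1<r_+$ be the roots of $f(r)=\lambda$, and put $u_\pm=r_\pm-1$. Both roots satisfy $re^\lambda=e^u$ and $du/d\lambda=1+1/u$.

\subsection{A bound from the upper tail}

Here $r=r_+$ and $u=u_+$. Define $\psi_g(y)=gy-1-\log g$ for $gy\le r$, and $\psi_g(y)=\log y+\lambda$ otherwise. Inequality \eqref{eq:H} with $B=\{gY>r\}$ says that $\E\psi_g(Y)\ge0$.

Let $\psi$ be the average of $\psi_g$ over the law of $g$ that has mass $s$ at $1$ and density $wg^{-s-1}$ on $(1,\infty)$. Then $\psi(r)=u$. Also $y\psi'(y)=(1+su)(y/r)^s$ for $y<r$, and $y\psi'(y)=1$ for $y>r$. Hence
\[
\psi(y)\le u+\frac{1+su}s\big((y/r)^s-1\big),\qquad y>0.
\]
Since $\E\psi(Y)\ge0$, it follows that
\[
\E Y^s\ge e^{-G},\qquad G=\log(1+su)-s\log r.
\]

The derivative $dG/d\lambda=w/(1+su)$ is decreasing. So $G\le w\lambda$, and $G/\lambda$ decreases with $\lambda$. This proves \eqref{eq:goal} in two cases.
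\begin{itemize}
\item If $c\ge t\lambda$, then $G\le w\lambda\le\rb\lambda+(1-s)c$.
\item At $r=5.1$ we have $2.47<\lambda<2.5$ and $\max_sG=f((\log r)/u)<0.3203$, so $G/\lambda<0.1297$. Hence $G\le\rb\lambda$ whenever $\lambda\ge5/2$.
\end{itemize}
From now on, assume $\lambda<5/2$ and $c<t\lambda$. In particular $s>\rb$.

\subsection{A bound from both tails}

Put
\[
Z=e^\lambda Y,\qquad h(z)=1-s+sz-z^s,\qquad F_\pm(\sigma)=h(e^{u_\pm\sigma}),\qquad\sigma_0=1-\log2.
\]
Both $F_\pm$ increase from zero on $\sigma\ge0$. If $V$ has the triangular law on $[0,1]$ with mode $s$, then
\begin{equation}\label{eq:tri}
h(e^v)=\tfrac12wv^2\,\E e^{vV}.
\end{equation}
Let $y=(u_+-u_-)/2$. The equation $f(r_+)=f(r_-)$ gives $r_+/r_-=e^{2y}$, and hence
\begin{equation}\label{eq:mean}
(u_++u_-)/2=y\coth y-1\ge0.
\end{equation}
By \eqref{eq:tri} and \eqref{eq:mean}, $F_+\ge F_-$ on $\sigma\ge0$.

Define a level $H$ by $H=F_-(\sigma_0)$ if $\lambda\le1/2$, and $H=0$ otherwise. Put
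\[
J(H)=H+\sum_\pm\int_0^1(F_\pm(\sigma)-H)^+e^{\sigma-1}d\sigma.
\]

\head{Lemma 2} \emph{(Comparison)} $\E h(Z)\le J(H)+(e^c-1)(se^\lambda+w)$.\hfill$\diamond$

\head{Lemma 3} \emph{(Scalar inequality)} $1-s+se^\lambda-J(H)\ge e^{t\lambda}$.\hfill$\diamond$

\vspace*{5pt}
These lemmas imply \eqref{eq:goal}. Indeed, since $\E Z=e^{\lambda+c}$, they give $\E Z^s\ge e^{t\lambda}-w(e^c-1)$. By $c<t\lambda$ and concavity,
\[
w(e^c-1)\le e^{t\lambda}(1-s)(1-e^{-c})\le e^{t\lambda}\big(1-e^{-(1-s)c}\big).
\]
Thus $\E Z^s\ge e^{t\lambda-(1-s)c}$, which is \eqref{eq:goal}.

\subsection{Proof of Lemma 2}

Fix a sign and drop it from the notation. Let $\alpha\in[0,\sigma_0]$ solve $F(\alpha)=H$, and put $\Xi=(\log Z)/u$. Define $K(v)=0$ for $v\le0$, and
\[
K(v)=f(re^{uv})-\lambda=r(e^{uv}-1)-uv\qquad\text{for }v>0.
\]
For $\beta\in[0,1]$ let $g_\beta=e^{u(1-\beta)}$. Then $g_\beta Y=re^{u(\Xi-\beta)}$, and direct integration gives $\int_0^1K(\sigma-\beta)e^{\sigma-1}d\sigma=f(g_\beta)$. So \eqref{eq:H} with $B=\{\Xi>\beta\}$ becomes
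\begin{equation}\label{eq:K}
\E K(\Xi-\beta)\le\int_0^1K(\sigma-\beta)e^{\sigma-1}d\sigma+g_\beta(e^c-1).
\end{equation}

We shall build a nonnegative measure $dN$ on $[\alpha,1]$ such that $U(\sigma)=\int K(\sigma-\beta)\,dN(\beta)$ has two properties:
\begin{itemize}
\item[(a)] $U=F-H$ on $[\alpha,1]$, and $U\ge F-H$ on $[1,\infty)$;
\item[(b)] $\int g_\beta\,dN$ equals $se^\lambda$ for the sign $+$, and is at most $w$ for the sign $-$.
\end{itemize}
By (a), $h(Z)\le H+U_+(\Xi_+)+U_-(\Xi_-)$. Integrating \eqref{eq:K} against $dN$ and adding the two signs then proves the lemma.

\step{Construction.} Let $N=0$ to the left of $\alpha$. On $[\alpha,1]$ let $N$ solve
\[
N'+N=we^{su\sigma},\qquad N(\alpha)=F'(\alpha)/u^2\ge0.
\]
We have $K'(0+)=u^2$, and $K''-uK'=u^2$ on $v>0$. Hence on $(\alpha,1)$,
\[
U''-uU'=u^2(N'+N)=F''-uF'.
\]
Also $U(\alpha)=0$ and $U'(\alpha+)=F'(\alpha)$. Therefore $U=F-H$ on $[\alpha,1]$.

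\step{Nonnegativity.} With $\chi=(1-s)u$,
\[
N'(\alpha)=we^{su\alpha}\Big(1-\frac{e^{\chi\alpha}-1}\chi\Big),\qquad(e^\sigma N')'=suw\,e^{(1+su)\sigma}.
\]
For the sign $+$, either $\alpha=0$, or $\lambda\le1/2$ and $\chi\le u_+\le1.36$. In both cases $N'(\alpha)\ge0$, and $e^\sigma N'$ increases. For the sign $-$, we have $(e^{\chi\alpha}-1)/\chi\le\alpha$. With $\theta=s|u|<1$, it follows that on $[\alpha,1]$,
\[
e^\sigma N'(\sigma)\ge w(1-\alpha)(1-\theta e^{1-\theta})\ge0.
\]
So $N$ is nondecreasing for both signs. In particular $N_1:=N(1)\le wz_1^s$, where $z_1=e^u$.

\step{Extension beyond $1$.} Add an atom of mass $m\ge0$ at $\beta=1$. This leaves $U$ unchanged on $[\alpha,1]$. For $\sigma>1$ and $z=e^{u\sigma}$,
\[
U'=u(Mz-N_1-m),\qquad F'=u(sz-sz^s),
\]
where $M=e^{-\lambda}\int g_\beta\,dN$. Since $U'(1-)=F'(1)$,
\[
Mz_1=sz_1-sz_1^s+N_1+mr.
\]

For the sign $+$, choose $m=(sz_1^s-N_1)/r$. Then $M=s$ and $N_1+m\le sz_1^s\le sz^s$. So $U'\ge F'$, and (a) and (b) hold.

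For the sign $-$, choose $m=wz_1^s-N_1$. Since $r<1$, we get $M\le s-s^2z_1^{s-1}$. By concavity of $z^s$,
\[
Mz-N_1-m\le sz-s\big[sz_1^{s-1}z+(1-s)z_1^s\big]\le sz-sz^s.
\]
As $u<0$, again $U'\ge F'$. Finally, $g_\beta\le1$ and the total mass is $wz_1^s\le w$, which gives (b).\hfill$\bullet$

\subsection{Proof of Lemma 3}

\step{Power sums.} Let $p_i(\lambda)=(u_+^i+u_-^i)/(2\,i!)$. Then $p_0=1$, $p_i(0)=0$ for $i\ge1$, and
\begin{equation}\label{eq:rec}
p_i'=p_{i-1}+\frac{p_{i-2}}{i-1},\qquad i\ge2.
\end{equation}
Also $p_1\ge0$ by \eqref{eq:mean}, and $p_1'=1-p_1/(y^2-p_1^2)$. (This function appears in Watson's work on a question of Ramanujan~\cite{watson}.) We have $p_1'\le2/3$, because
\[
(3p_1+p_1^2-y^2)\sinh^2y=y^2+\tfrac y2\sinh2y-\cosh2y+1=\sum_{l\ge2}\Big(\frac l2-1\Big)\frac{(2y)^{2l}}{(2l)!}\ge0.
\]
Let $q_i$ solve \eqref{eq:rec} with the same initial values, $q_0=1$ and $q_1=2\lambda/3$. Then $0\le p_i\le q_i$, and $\lambda\le p_2\le\lambda+\lambda^2/3$. Expanding $h$ gives
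\begin{equation}\label{eq:F}
F_+(\sigma)+F_-(\sigma)=2\sum_{i\ge2}(s-s^i)\sigma^ip_i\ge2w\sigma^2\lambda.
\end{equation}

\step{A series bound.} Let $\nu_i=2\int_0^1\sigma^ie^{\sigma-1}d\sigma$. Then $\nu_1=2/e$ and $\nu_i=2-i\nu_{i-1}$, which implies
\[
\nu_{i+1}+\frac{\nu_{i+2}}{i+1}=\nu_i.
\]
The ratio $\nu_{i+2}/((i+1)\nu_i)$ is at most $0.282$ for all $i\ge1$. Indeed, it equals $3-e$ for $i=1$, is below $0.22$ for $i=2$, and is at most $1/4$ afterwards.

Put $\Phi_s(\lambda)=\sum_{i\ge1}s^i\nu_iq_i$. By \eqref{eq:F}, $J(0)\le s\Phi_1-\Phi_s$. Define
\[
b=\tfrac23\nu_1+\nu_2=2-\frac8{3e}=1.018988\ldots,\qquad S=bs-\nu_2w,\qquad\gamma=s-0.0705.
\]
By \eqref{eq:rec} and $w\le1/4$,
\[
\Phi_s'=S+\sum_{i\ge1}s^i\Big(s\nu_i-\frac{w\nu_{i+2}}{i+1}\Big)q_i\ge S+\gamma\Phi_s,\qquad\Phi_1'=b+\Phi_1.
\]
These power series have nonnegative coefficients. They converge because the partial sums of $\Phi_1$ satisfy $\Phi'\le b+\Phi$. We conclude that $\Phi_1=b(e^\lambda-1)$ and $\Phi_s\ge S(e^{\gamma\lambda}-1)/\gamma$. Hence
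\begin{equation}\label{eq:series}
1-s+se^\lambda-J(0)-e^{t\lambda}\ge\sum_{l\ge1}A_l\frac{\lambda^l}{l!},\qquad A_l=S\gamma^{l-1}-t^l-(b-1)s.
\end{equation}

\step{The coefficients.} Write $x=s-1/2$. Then
\[
A_1=4\rb x^2-(\nu_2-4\rb)w,\qquad0\le(\nu_2-4\rb)w\le0.00224.
\]
Next, $S\ge0.377364+bx$, $\gamma=0.4295+x$ and $t=0.370113\ldots+x$. Expand $A_2$ and $A_3$ with this lower bound for $S$. In each, the terms of degree at least two in $x$ have a nonnegative sum. Dropping them gives
\[
A_2\ge0.0155+0.0558x,\qquad A_3\ge0.0094+0.0822x.
\]
Since $s>\rb$, we have $S-t=(b-1)s+A_1>0$ and $\gamma>t>0$. So $A_l\ge-0.019s$ for every $l$. Moreover $\sum_{l\ge4}\lambda^l/l!\le0.19\lambda^3$ for $\lambda\le5/2$. Altogether,
\begin{equation}\label{eq:tail}
\sum_{l\ge2}A_l\frac{\lambda^l}{l!}\ge\lambda^2\big[0.0077-0.0003\lambda-(0.028+0.011\lambda)|x|\big].
\end{equation}

\step{The case $1/2<\lambda<5/2$.} Here $H=0$. The right side of \eqref{eq:series}, divided by $\lambda$, is at least
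\[
0.51x^2-0.00224+\lambda(0.0069-0.056|x|)\ge-0.00224+0.0069\lambda-0.0016\lambda^2.
\]
The last expression is concave in $\lambda$ and positive at both ends of the interval. This proves the lemma in this case.

\step{The case $\lambda\le1/2$.} Here $H=F_-(\sigma_0)$. The choice of $\sigma_0$ gives
\begin{equation}\label{eq:s0}
2\int_{\sigma_0}^1e^{\sigma-1}d\sigma=1,\qquad2\int_{\sigma_0}^1\sigma^2e^{\sigma-1}d\sigma=1-\log^22=4\rb.
\end{equation}
Put $\Delta=\int_0^{\sigma_0}(F_+-H)^+e^{\sigma-1}d\sigma$. By \eqref{eq:s0} and \eqref{eq:F},
\[
J(H)=J(0)-\int_0^{\sigma_0}(F_++F_-)e^{\sigma-1}d\sigma+\Delta\le J(0)-(\nu_2-4\rb)w\lambda+\Delta.
\]
This cancels the negative term of $A_1$. Since $4\rb\lambda\ge\lambda^2$, inequalities \eqref{eq:series} and \eqref{eq:tail} give
\begin{equation}\label{eq:last}
1-s+se^\lambda-J(H)-e^{t\lambda}\ge\lambda^2(x^2-0.034|x|+0.00755)-\Delta\ge0.0072\lambda^2-\Delta.
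\end{equation}

It remains to bound $\Delta$. On $[0,\sigma_0]$ we have $e^{\sigma-1}\le1/2$, and \eqref{eq:tri} gives $F_+(\sigma)\le(\sigma/\sigma_0)^2F_+(\sigma_0)$. Using $\int_\vartheta^1(v^2-\vartheta^2)dv\le(1-\vartheta)^2$ for $\vartheta\in[0,1]$, we get
\[
\Delta\le\frac{\sigma_0}2\Big(\sqrt{F_+(\sigma_0)}-\sqrt{F_-(\sigma_0)}\Big)^2.
\]
In \eqref{eq:tri}, $\E V=(1+s)/3\le2/3$. Hoeffding's lemma gives $\E e^{vV}\le e^{2v/3+v^2/8}\le e^{3v/4}$ for $0\le v\le2/3$. Jensen's inequality gives $\E e^{vV}\ge e^{3v/4}$ for $v\le0$. As $u_+\le1.36$, the difference of square roots is at most $\sigma_0\sqrt{w/2}$ times
\[
\sum_\pm u_\pm e^{3\sigma_0u_\pm/8}\le\sum_\pm(u_\pm+0.135u_\pm^2)=2p_1+0.54p_2\le1.97\lambda.
\]
Hence $\Delta\le\sigma_0^3(1.97\lambda)^2/16<0.0071\lambda^2$, and \eqref{eq:last} is positive.\hfill$\bullet$

\subsection{Sharpness}

Under $P_0$, let $X$ have density $e^{|x|-1}$ on $\sigma_0\le|x|\le1$, and let $\Lambda=1+\epsilon X$. By \eqref{eq:s0}, this is a probability density and $\E X^2=4\rb$. Taylor expansion gives $C=\epsilon^2\rb/2+O(\epsilon^3)$.

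For $v\in[0,1]$,
\[
\E\big((X-v)^2-1\big)^+\le\int_{1-v}^1\big((\sigma+v)^2-1\big)e^{\sigma-1}d\sigma=v^2.
\]
By symmetry, it follows that $\E\min\{1,(X-v)^2\}\ge\E X^2$ whenever $|v|\le1$.

Given $B$, let $\tilde X$ equal $X$ on $B$ and $v=\E[X|B^c]$ on $B^c$. Then
\[
\E\tilde X^2=\E X^2-\E[(X-v)^2;B^c]\le\E X^2-\E\min\{1,(X-v)^2\}+P_0(B)\le P_0(B).
\]
Therefore, uniformly in $B$,
\[
d_0(B)=-\E\log(1+\epsilon\tilde X)\le\epsilon^2P_0(B)/2+O(\epsilon^3).
\]
Thus $D_0(\rho)\le\epsilon^2\rho/2+O(\epsilon^3)$, and $\rho^*\ge\rb-O(\epsilon)$. Letting $\epsilon\to0$ completes the proof of Theorem~2.\hfill$\bullet$

\section{Proof of Theorem 3}\label{app:3}

For each seed, all runs with $T=0$ end in the same decision, and that decision is wrong under one of the hypotheses. Hence $P_0(T=0)+P_1(T=0)\le1+2P_e$. This gives $2k\ge1-2P_e$, which is the first claim.

Now let $k>1/2$. Theorem~1~\emph{i)} gives $-\log P^*(n,k)=O(a_n)$. For the matching protocol, split the sensors into two halves and use Lemma~1 with $\eta=1/6$.

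Reserve the second half for the detector of Sect.~\ref{sec:design}, with $\theta=1$ and threshold $a_n/6$. The argument leading to \eqref{eq:cost} bounds its mean cost by a constant $\kappa$. Since $a_n=O(n)$, its error is at most $P_c(\lfloor n/2\rfloor)+2e^{-a_n/6}=e^{-\Omega(a_n)}$.

On the first half, run the sweeps for $\cH_0$ and $\cH_1$ in uniformly random order, with a small $\theta$ and threshold $\theta a_n/6$. Abandon a sweep at its first transmission. If the sweep for $\cH_j$ ends in silence and reaches the threshold, stop and decide $\cH_j$. If neither sweep decides, run the reserved detector. The total error is at most $e^{-\theta a_n/6}+e^{-\Omega(a_n)}$.

Under $\cH_j$, the sweep for $\cH_j$ has mean cost at most $\theta k$, and it fails with probability $q\le\theta k+o(1)$. The other sweep costs at most one transmission, and is run with probability at most $1/2+q$. The reserved detector uses independent data and is run with probability at most $q$. Hence
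\[
\E_jT\le\tfrac12+\theta k+q(1+\kappa),
\]
which is less than $k$ when $\theta$ is small and $n$ is large.\hfill$\bullet$

\end{document}
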